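\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Build}{\textup{\textbf{BuildLayer}}}
\newcommand{\Aug}{\textup{\textbf{Augment}}}

\title{Perfect Matchings in Bipartite Hypergraphs by Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haxell gave a Hall-type condition under which a bipartite hypergraph has a perfect matching. Annamalai showed that, for fixed uniformity, any fixed amount of slack in this condition allows the matching to be found in polynomial time. His algorithm maintains a degree-bounded alternating tree whose layers are lazily collapsed and rebuilt, and it is analyzed by counting signature vectors.

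We give a short, self-contained proof of Annamalai's theorem. The algorithm consists of a greedy step and a single loop of recursive calls. Each call reduces the number of unmatched vertices by a constant factor, and the recursion tree has constant degree and logarithmic depth.
\end{abstract}

\medskip
\noindent{\small\textbf{Keywords:} bipartite hypergraphs, Haxell's condition, recursive algorithms.}

\section{Introduction}

Hall's theorem says when one side of a bipartite graph can be matched into the other, and its proof by augmenting paths is also an efficient algorithm. In hypergraphs the decision problem is NP-complete, so one settles for sufficient conditions. Even then, a proof that a matching exists need not show how to find it quickly.

A hypergraph $H=(A,B,E)$ on disjoint vertex sets $A$ and $B$ is \emph{$r$-uniform bipartite} if every edge consists of one vertex of $A$ and $r-1$ vertices of $B$. A \emph{perfect matching} is a set of pairwise disjoint edges covering $A$. For $S\subseteq A$, write $E_S$ for the set of edges that meet $S$, and $\tau(E_S)$ for the least size of a subset of $B$ that meets every edge of $E_S$.

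\begin{theorem}[Haxell~\cite{Hax95}]\label{thm:haxell}
An $r$-uniform bipartite hypergraph with $\tau(E_S)>(2r-3)(|S|-1)$ for all $S\subseteq A$ has a perfect matching.
\end{theorem}

Haxell's proof is a local search for which no polynomial bound is known. Annamalai obtained an efficient algorithm at the cost of an arbitrarily small increase in the constant.

\begin{theorem}[Annamalai~\cite{Ann18}]\label{thm:main}
Fix $\epsilon>0$ and $r\ge2$. There is a deterministic polynomial time algorithm that finds a perfect matching in any $r$-uniform bipartite hypergraph $H=(A,B,E)$ with
\begin{equation}\label{eq:hyp}
\tau(E_S)>(2r-3+\epsilon)(|S|-1)\qquad\text{for all }S\subseteq A.
\end{equation}
\end{theorem}

\paragraph{Our results}
We give a simpler proof of Theorem~\ref{thm:main}. It consists of three short lemmas and uses no outside result. It also yields Annamalai's stronger statement, in which the input is arbitrary and the algorithm may instead return a set violating~\eqref{eq:hyp}; see Theorem~\ref{thm:certificate}.

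\paragraph{Context}
Haxell's argument grows an alternating tree from an unmatched vertex. The tree contains edges that one would like to add and the matching edges that block them. The $B$ vertices of the tree are charged to the blocking edges, at most $2r-3$ to each. Working on an allocation problem, Annamalai, Kalaitzis and Svensson~\cite{AKS17} made such a search efficient by letting the tree grow geometrically and by changing the matching only in large batches.

The proof in~\cite{Ann18} combines these ideas with a cap on the degrees in the tree and a ``superposed-build'' operation that tentatively rebuilds a layer after each update. The errors caused by these devices have to be controlled in all layers at once, with a separate argument for small trees. The running time is then bounded through a lexicographically decreasing vector of rounded logarithms of rescaled layer sizes, together with a count of such vectors.

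\paragraph{Our techniques}
We keep Haxell's charging argument, the greedy construction of a layer from~\cite{Ann18}, and the principles of geometric growth and batched progress from~\cite{AKS17}. What changes is the statement being proved. We ask to enlarge a matching while avoiding a set $F\subseteq B$ whose size is at most about $2r-3+\epsilon/2$ per unmatched vertex. If we take blocking edges out of the matching and forbid their $B$ vertices, then finding replacements for them is another instance of the same problem.

A call therefore knows nothing about earlier layers except the set $F$, and our estimates concern one layer at a time. It has one rule: recurse as long as the size bound on the forbidden set permits. When that bound fails, its failure is itself the proof that the call has made enough progress. No degree parameter, collapse threshold, rebuilding step or signature vector is needed.

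\subsection{Related work}

Two features of our algorithm have precedents in work on the Santa Claus problem. Davies, Rothvoss and Zhang~\cite{DRZ20}, building on~\cite{AKS17}, take each new layer to be a matching that may serve the vertices of all earlier layers, and not just those of the last one. Our layers do the same. Bamas, Lindermayr, Megow, Rohwedder and Schl\"oter~\cite{BLM24} organize a local search for a matroid version of the problem as a recursive procedure that is asked to cover many elements of a given set. These papers concern approximate allocations, whereas Theorem~\ref{thm:main} requires whole hyperedges to be disjoint.

Graf and Haxell~\cite{GH20} extended Theorem~\ref{thm:main} to independent transversals, and Hajebi and Haxell~\cite{HH26} recently proved a reconfiguration version. Both retain the degree cap, superposed builds and signature vectors. Buci\'c, He, Huang and Saranurak~\cite{BHHS25} simplify part of Annamalai's argument and obtain much faster algorithms, under a stronger hypothesis in which the coefficient of $|S|$ is at least quadratic in $r$.

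\section{Preliminaries}\label{sec:prelim}

Let $H=(A,B,E)$ be an $r$-uniform bipartite hypergraph satisfying~\eqref{eq:hyp}, and let $n=|A|$. For a set $X$ of edges, $A(X)$ and $B(X)$ denote the sets of vertices of $A$ and of $B$ covered by $X$. We say that $X$ \emph{avoids} a vertex set if none of its edges meets that set. A \emph{partial matching} $M$ is a set of pairwise disjoint edges. It \emph{matches} the vertices of $A(M)$, and it leaves
\[u(M):=n-|M|\]
vertices of $A$ unmatched.

\paragraph{Parameters}
Decreasing $\epsilon$ preserves~\eqref{eq:hyp}, so we may assume that $\epsilon$ is rational and $0<\epsilon\le1$. Put
\[k:=r-1,\qquad c:=2k-1+\frac{\epsilon}{2},\qquad \gamma:=\frac{\epsilon}{4r^2}.\]
The coefficient in~\eqref{eq:hyp} equals $c+\epsilon/2$, which is at most $2k$. The constant $\gamma$ appears only in the analysis.

\begin{definition}[Admissible pair]
A pair $(M,F)$ is \emph{admissible} if $F\subseteq B$, $M$ is a partial matching that avoids $F$, and
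\[|F|\le c\,(u(M)-1).\]
\end{definition}

Every admissible pair has $u(M)\ge1$ and $|F|<2k\,u(M)$. The pair $(M,\emptyset)$ is admissible whenever the partial matching $M$ is not perfect.

\paragraph{Intuition}
Suppose that we want to add a set $X$ of edges to $M$, but are blocked by $Y\subseteq M$. Taking $Y$ out of the matching raises the allowance for forbidden vertices by $c|Y|$. Forbidding the $B$ vertices of $X$ and $Y$ costs at most $k|X|+(k-1)|Y|$. Since $c>2k-1$, we can afford this until $|Y|$ has dropped below $|X|$ by a constant factor. If each edge of $Y$ blocks only one edge of $X$, then by that time a constant fraction of $X$ is unblocked.

\section{The Augmenting Algorithm}\label{sec:algorithm}

Both procedures in this section take an admissible pair $(M,F)$ as input. Choices are made according to a fixed order on $E$.

\subsection{The BuildLayer Subroutine}

\paragraph{$\Build(M,F)$:}
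\begin{enumerate}[(a)]
\item Start with $X=Y=\emptyset$.
\item \textbf{While} some $e\in E$ is disjoint from $A(M\cup X)\cup F\cup B(X\cup Y)$, put $e$ into $X$, and put all edges of $M$ that meet $e$ into $Y$.
\item Return $(X,Y)$.
\end{enumerate}

By construction, $X$ is a partial matching that avoids $A(M)\cup F$, and $Y$ consists of the edges of $M$ that meet an edge of $X$. Once an edge has entered $Y$, no later choice of $e$ meets it. Hence
\begin{equation}\label{eq:one}
\text{each edge of $Y$ meets exactly one edge of $X$, and does so in $B$.}
\end{equation}
An edge of $X$ meets at most $k$ edges of $M$, so $|Y|\le k|X|$. By~\eqref{eq:one}, an edge of $Y$ has at most $k-1$ vertices in $B\setminus B(X)$. Together with admissibility, this gives
\begin{equation}\label{eq:size}
|F\cup B(X\cup Y)|\le c\,(u(M)-1)+k|X|+(k-1)|Y|.
\end{equation}
For the same reasons, \eqref{eq:one} and~\eqref{eq:size} hold with any subset of $Y$ in place of $Y$.

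\subsection{Main Algorithm}

\paragraph{$\Aug(M,F)$:}
\begin{enumerate}[(I)]
\item Set $(X,Y)\gets\Build(M,F)$ and $N\gets M\setminus Y$.
\item \textbf{While} the pair $\bigl(N,\,F\cup B(X\cup Y)\bigr)$ is admissible:
  \begin{enumerate}[(a)]
  \item set $N\gets\Aug\bigl(N,\,F\cup B(X\cup Y)\bigr)$;
  \item delete from $Y$ every edge whose $A$ vertex is matched by $N$.
  \end{enumerate}
\item Return $M':=N\cup Y\cup\{e\in X \mid e\text{ meets no edge of }N\cup Y\}$.
\end{enumerate}

All variables are local to the call. Only $N$ and $Y$ change during the loop.

\section{Analysis}\label{sec:analysis}

We first show that the greedy step finds many edges. This is the only place where~\eqref{eq:hyp} is used.

\begin{lemma}\label{lem:layer}
If $(M,F)$ is admissible, then $\Build(M,F)$ returns a pair $(X,Y)$ with $|X|>2\gamma\,u(M)$.
\end{lemma}

\begin{proof}
Let $s=u(M)$ and $S=A\setminus A(M\cup X)$, so that $|S|=s-|X|$. When the subroutine stops, every edge of $E_S$ meets $F\cup B(X\cup Y)$. By~\eqref{eq:hyp}, \eqref{eq:size} and $|Y|\le k|X|$,
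\begin{equation}\label{eq:cover}
(c+\epsilon/2)(s-|X|-1)<|F\cup B(X\cup Y)|\le c(s-1)+k^2|X|.
\end{equation}
Rearranging and using $c+\epsilon/2\le2k$, we get
\[\frac\epsilon2\,(s-1)<(k^2+2k)|X|=(r^2-1)|X|.\]
As $s\ge1$, the set $X$ is nonempty, and so $\epsilon/2<|X|$. Adding the last two inequalities gives $\epsilon s/2<r^2|X|$, as required.
\end{proof}

Next we show that a call is correct and makes substantial progress.

\begin{lemma}\label{lem:progress}
If $(M,F)$ is admissible, then $\Aug(M,F)$ terminates and returns a partial matching $M'$ that avoids $F$, matches all of $A(M)$, and satisfies
\[|M'|-|M|>\gamma^2u(M).\]
\end{lemma}

\begin{proof}
We use induction on $|B\setminus F|$. Let $s=u(M)$, and write $F'$ for the current value of $F\cup B(X\cup Y)$. The set $X$ avoids $F$ and is nonempty by Lemma~\ref{lem:layer}. Thus $F'\supsetneq F$, and the induction hypothesis applies to every recursive call.

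The loop has the following invariant:
\begin{quote}
$N$ avoids $F'$, and $N\cup Y$ is a partial matching that matches all of $A(M)$.
\end{quote}
This holds initially, because $N\cup Y=M$ and every edge of $M$ that meets an edge of $X$ lies in $Y$. Step~(a) replaces $N$ by a larger partial matching that avoids $F'$ and matches every vertex that $N$ matched before. The new $N$ can meet an edge of $Y$ only in its $A$ vertex, and step~(b) deletes exactly the edges for which this happens. The deletions uncover no vertex of $A$ and can only shrink $F'$. So the invariant is preserved. Since $|N|$ increases in each iteration, the loop ends. By the invariant, and because $X$ and $Y$ are partial matchings that avoid $F$, the output $M'$ is a partial matching that avoids $F$ and matches all of $A(M)$.

It remains to bound the gain $g:=|M'|-|M|=|A(M')\setminus A(M)|$. From now on $N$, $Y$ and $F'$ have their final values. By~\eqref{eq:one}, at least $|X|-|Y|$ edges of $X$ meet no edge of $Y$. Each of them either belongs to $M'$ or meets an edge of $N$, necessarily in its $A$ vertex. In both cases its $A$ vertex lies in $A(M')\setminus A(M)$. These vertices are distinct, so
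\begin{equation}\label{eq:gain}
|Y|\ge|X|-g.
\end{equation}
The sets $N$ and $Y$ are disjoint subsets of $M'$, so $u(N)\ge u(M')+|Y|=s-g+|Y|$. The pair $(N,F')$ is not admissible although $N$ avoids $F'$. With~\eqref{eq:size}, this gives
\[c\,(s-g+|Y|-1)\le c\,(u(N)-1)<|F'|\le c(s-1)+k|X|+(k-1)|Y|,\]
and therefore $(k+\epsilon/2)|Y|<k|X|+cg$. Substituting~\eqref{eq:gain}, we obtain
\[\frac\epsilon2\,|X|<(c+\epsilon/2+k)\,g\le3kg.\]
Thus $g>\epsilon|X|/(6k)\ge\gamma|X|$, and Lemma~\ref{lem:layer} yields $g>\gamma^2s$.
\end{proof}

\section{The Recursion Tree}\label{sec:tree}

The \emph{recursion tree} of a call to $\Aug$ has that call as its root. The children of a call are the calls that it makes directly in its loop.

\begin{lemma}\label{lem:tree}
For any admissible input, each node of the recursion tree has at most $r/\gamma^3$ children, and the tree has depth at most $1+\log_{1+\gamma}(2n)$.
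\end{lemma}

\begin{proof}
Consider a node with input $(M,F)$ and a child with input $(N,F')$, and let $s=u(M)$. Both pairs are admissible, and $F'$ contains the disjoint sets $F$ and $B(X)$. By Lemma~\ref{lem:layer},
\begin{equation}\label{eq:chain}
2k\,u(N)>|F'|\ge|F|+k|X|>|F|+2k\gamma s>(1+\gamma)|F|.
\end{equation}

In particular $u(N)>\gamma s$, so by Lemma~\ref{lem:progress} each child lowers $u(N)$ by more than $\gamma^3s$. Before the loop we have $u(N)=s+|Y|\le s+k|X|\le rs$. Hence there are at most $r/\gamma^3$ children.

By~\eqref{eq:chain} again, the forbidden set has size at least $k$ at depth $1$, and grows by a factor of at least $1+\gamma$ from each node to its children. Its size is always less than $2kn$. A node at depth $d\ge1$ therefore satisfies $(1+\gamma)^{d-1}<2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $M=\emptyset$, and repeat $M\gets\Aug(M,\emptyset)$ as long as $M$ is not perfect. By Lemma~\ref{lem:progress} this produces a perfect matching in at most $n$ rounds. By Lemma~\ref{lem:tree}, the number of calls in one round is at most
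\[2\,(r/\gamma^3)^{1+\log_{1+\gamma}(2n)}=(2n)^{O((r^2/\epsilon)\log(r/\epsilon))}.\]
Apart from its recursive calls, each call performs one greedy construction and $O(n)$ elementary operations on sets of vertices and edges. The total time is therefore polynomial for fixed $r$ and $\epsilon$.
\end{proof}

One extra test gives the version for arbitrary inputs, which is also due to Annamalai~\cite{Ann18}.

\begin{theorem}\label{thm:certificate}
Fix $\epsilon>0$ and $r\ge2$. Given any $r$-uniform bipartite hypergraph, one can find in polynomial time either a perfect matching or a set $S\subseteq A$ with $\tau(E_S)\le(2r-3+\epsilon)(|S|-1)$.
\end{theorem}

\begin{proof}
Any such $S$ is nonempty, so we may again decrease $\epsilon$. Run the same algorithm, and test the first inequality of~\eqref{eq:cover} after each execution of $\Build$. If it fails, stop the whole computation and output $S=A\setminus A(M\cup X)$. The set $F\cup B(X\cup Y)$ meets every edge of $E_S$ and witnesses the required bound. This inequality was our only use of~\eqref{eq:hyp}, so the analysis applies for as long as the algorithm runs.
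\end{proof}

\section{Conclusion and Open Problems}

Allowing a set of forbidden vertices turns Theorem~\ref{thm:main} into a statement that can be proved by induction. The slack $\epsilon$ is spent in two halves. The gap between $c$ and $2r-3+\epsilon$ makes each layer large, and the gap between $2r-3$ and $c$ makes the gain of a call proportional to the size of its layer.

The degree of our polynomial still depends on both $r$ and $\epsilon$, so the argument does not settle the following question from~\cite{Ann18}.

\begin{question}
Can the running time in Theorem~\ref{thm:main} be made polynomial in $r$, or in $1/\epsilon$?
\end{question}

\begin{thebibliography}{BLMRS24}

\bibitem[AKS17]{AKS17}
C.~Annamalai, C.~Kalaitzis, and O.~Svensson.
Combinatorial algorithm for restricted max-min fair allocation.
\emph{ACM Transactions on Algorithms}, 13(3):37:1--37:28, 2017.

\bibitem[Ann18]{Ann18}
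C.~Annamalai.
Finding perfect matchings in bipartite hypergraphs.
\emph{Combinatorica}, 38(6):1285--1307, 2018. arXiv:1509.07007.

\bibitem[BHHS25]{BHHS25}
M.~Buci\'c, Z.~He, S.-E.~Huang, and T.~Saranurak.
Disjoint paths in expanders in deterministic almost-linear time via hypergraph perfect matching.
arXiv:2511.02214, 2025.

\bibitem[BLMRS24]{BLM24}
\'E.~Bamas, A.~Lindermayr, N.~Megow, L.~Rohwedder, and J.~Schl\"oter.
Santa Claus meets makespan and matroids: Algorithms and reductions.
In \emph{Proceedings of SODA}, 2024. arXiv:2307.08453.

\bibitem[DRZ20]{DRZ20}
S.~Davies, T.~Rothvoss, and Y.~Zhang.
A tale of Santa Claus, hypergraphs and matroids.
In \emph{Proceedings of SODA}, 2020. arXiv:1807.07189.

\bibitem[GH20]{GH20}
A.~Graf and P.~Haxell.
Finding independent transversals efficiently.
\emph{Combinatorics, Probability and Computing}, 29(5):780--806, 2020.

\bibitem[Hax95]{Hax95}
P.~E.~Haxell.
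A condition for matchability in hypergraphs.
\emph{Graphs and Combinatorics}, 11(3):245--248, 1995.

\bibitem[HH26]{HH26}
S.~Hajebi and P.~Haxell.
Efficient reconfiguration of independent transversals.
arXiv:2611.18474, 2026.

\end{thebibliography}

\end{document}
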